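\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand\T{\mathbf{T}}
\newcommand\R{\mathbb{R}}
\newcommand\calb{\mathcal{B}}
\newcommand\barcalb{\bar{\mathcal{B}}}
\newcommand\calm{\mathcal{M}}
\newcommand\sn{\mathfrak{S}_n}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A Short Proof that Subquotients give Lumpings\\ of Algebraic Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pang showed that quotients and invariant subspaces of a linear map give
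lumpings of the associated Markov chain. She deduced, through three Hopf
algebras, that the RSK shape of a ``shuffle-with-standardisation'' follows a
restriction-then-induction chain on partitions. We obtain both lumping
criteria at once from the formula for the probability of a path. We then prove
the theorem on RSK shapes, in full generality, by counting the shuffles that
leave given blocks of the deck sorted. No Hopf algebras and no
Littlewood--Richardson rule are needed. We also give a bijection, asked for by
Pang, between shuffles with and without standardisation.
\end{abstract}

\section{Introduction}

Many Markov chains in combinatorics are rescaled linear maps, and one would
like to read off from the map which statistics of the chain are again Markov.
For an example, take a deck of cards labelled $1,\dots,n$. Remove the bottom
card, renumber the others $1,\dots,n-1$ without disturbing the order of their
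labels, and return the removed card to a uniform position with the label $n$.
Start from the sorted deck and repeat. Then the RSK shape of the deck is a
Markov chain, namely the chain that restricts a representation of $\sn$ to
$\mathfrak{S}_{n-1}$ and induces it back.

Pang \cite{Pan19} discovered this example and a general theory behind it. Her
main results, numbered as in the arXiv version, are:
\begin{itemize}
\item (\cite[Th.~2.7]{Pan19}; Corollary \ref{cor:strong} below) a quotient of
the linear map that is compatible with the basis gives a lumping from every
initial distribution;
\item (\cite[Th.~2.16]{Pan19}; Corollary \ref{cor:weak}) an invariant subspace
spanned by the sums over a partition of the basis gives a lumping from certain
initial distributions;
\item (\cite[Th.~3.11]{Pan19}; Theorem \ref{thm:main}) every
shuffle-with-standardisation lumps via RSK shape to the corresponding
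restriction-then-induction chain, from any initial distribution constant on
plactic classes.
\end{itemize}
The purpose of this note is to prove all three more simply, with no added
hypotheses.

In \cite{Pan19}, the first two are separate matrix computations, which reduce
them to the criteria of Dynkin \cite[Th.~6.3.2]{KS60} and of Rogers and Pitman
\cite[Th.~2]{RP81}. Part I replaces both computations and both criteria by one
observation: the probability of a lumped path is a matrix coefficient, and
passing to a subquotient does not change it. This view of functions of Markov
chains is old; see Heller \cite{Hel65}. Gurvits and Ledoux \cite{GL05}
characterise weak lumping by invariant subspaces, and Crane, Guti\'errez,
Russell and Wildon \cite{CGRW} explain how the two classical criteria are the
extreme cases of that theory. Only the easy direction is relevant here, and we
prove it directly.

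The larger saving is in the third result. The proof in \cite{Pan19} builds
descent operator chains on the Hopf algebras of permutations, of tableaux and
of symmetric functions, and interprets the last of these through
representations. It links the three by two Hopf-morphisms of Poirier and
Reutenauer \cite{PR95}, one of which encodes the Littlewood--Richardson rule.
Part II goes straight from permutations to characters, using two lemmas of a
paragraph each. It quotes only the RSK bijection, Knuth's relations and basic
character theory up to Young's rule, all of which also underlie the original
route. The key point is that shuffling acts on the events ``these blocks of the
deck are sorted'' by the rule that multiplies permutation characters.

The closest earlier argument is that of Fulman \cite[Th.~3.1]{Ful04}. He
combined Young's rule, RSK and the multiplication rule of Solomon's descent
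algebra \cite{Sol76} to find the law of the shape at one fixed time, for
ordinary shuffles started at the identity. We use the same kind of counting to
get the law of the whole shape process for shuffles-with-standardisation.
Sources for the individual ingredients are given where they appear.

The proofs of the three results end in Section II.C. Sections II.D and II.E
recover the other two applications in \cite{Pan19}, which are Fulman's theorem
and lumping by descent set. The former comes from a bijection requested in
\cite[Sec.~II.D]{Pan19}.

\section{Part I: General Theory}

\subsection{Notation}

Vector spaces are real and finite-dimensional. Given a basis $\calb$ of $V$,
write $v=\sum_{x\in\calb}v(x)x$, and call $v$ \emph{non-negative} if every
$v(x)\geq0$. For $A\subseteq\calb$, let $\Pi_A:V\to V$ fix the elements of $A$
and kill the other basis elements.

A chain $\{X_t\}$ \emph{lumps via $\theta$} to a second chain, from a given
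initial distribution, if $\{\theta(X_t)\}$ is Markov with the transition matrix
of the second chain. The lumping is called \emph{strong} when this holds from
all initial distributions, and \emph{weak} when it is asserted only for some.

\subsection{I.A: Markov Chains from Linear Maps, and their Paths}

\begin{defn}[Doob transform] \cite[Sec.~I.A]{Pan19}
Let $V$ have basis $\calb$, and let $\T:V\to V$ and $\eta:V\to\R$ be linear.
Write $\T x=\sum_{y\in\calb}K(x,y)y$ for $x\in\calb$. Call $(V,\calb,\T,\eta)$
\emph{admissible} if all $K(x,y)\geq0$, the function $\eta$ is positive on
$\calb$, and $\eta\T=\beta\eta$ for some $\beta>0$. Its chain has state space
$\calb$ and transition matrix
\[
\check K(x,y):=\frac{K(x,y)\,\eta(y)}{\beta\,\eta(x)}.
\]
The rows sum to 1 because $\eta\T=\beta\eta$.
\end{defn}

Say that the chain has \emph{starting vector} $v$ if
$\Pr\{X_0=x\}=v(x)\eta(x)$. Initial distributions thus correspond to the
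non-negative $v$ with $\eta(v)=1$. Along a path the ratios of $\eta$ telescope,
so $x_0,\dots,x_t$ has probability
$\beta^{-t}v(x_0)K(x_0,x_1)\cdots K(x_{t-1},x_t)\eta(x_t)$. Summing over
$x_s\in A_s$ gives
\begin{equation}\label{eq:path}
\Pr\{X_0\in A_0,\dots,X_t\in A_t\}
=\beta^{-t}\,\eta\left(\Pi_{A_t}\T\cdots\Pi_{A_1}\T\,\Pi_{A_0}v\right).
\end{equation}

\subsection{I.B: Subquotients and Lumping}

\begin{thm}[Lumping from a subquotient]\label{thm:subquotient}
Let $(V,\calb,\T,\eta)$ be admissible. Partition $\calb$ into non-empty
classes, and let $U$ be the span of the class sums $[C]:=\sum_{x\in C}x$. Let
$\theta$ be a map from $\calb$ onto a basis $\barcalb$ of a space $\bar V$,
constant on each class. Define the linear map $\phi:U\to\bar V$ by
$\phi[C]:=\theta(x)$ for $x\in C$. Suppose that
\begin{enumerate}
\item $\T(U)\subseteq U$;
\item there are linear maps $\bar\T:\bar V\to\bar V$ and $\bar\eta:\bar V\to\R$
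with $\phi\T=\bar\T\phi$ and $\eta=\bar\eta\phi$ on $U$.
\end{enumerate}
Then $(\bar V,\barcalb,\bar\T,\bar\eta)$ is admissible, and the chain of $\T$
lumps via $\theta$ to the chain of $\bar\T$ from every starting vector in $U$.
\end{thm}

\begin{proof}
Each $b\in\barcalb$ is some $\phi[C]$. Hence $\bar\T b=\phi\T[C]$ is
non-negative, $\bar\eta(b)=\eta[C]>0$, and
$\bar\eta\bar\T b=\eta\T[C]=\beta\bar\eta(b)$. This is admissibility, with the
same $\beta$.

Take $b_0,\dots,b_t\in\barcalb$, and put $A_s=\theta^{-1}(b_s)$. Since $A_s$ is
a union of classes, $\Pi_{A_s}$ preserves $U$, and
$\phi\Pi_{A_s}=\Pi_{\{b_s\}}\phi$ there. For $v\in U$, substitute
$\eta=\bar\eta\phi$ in (\ref{eq:path}) and move $\phi$ to the right:
\[
\Pr\{\theta(X_0)=b_0,\dots,\theta(X_t)=b_t\}
=\beta^{-t}\,\bar\eta\left(\Pi_{\{b_t\}}\bar\T\cdots
\Pi_{\{b_1\}}\bar\T\,\Pi_{\{b_0\}}\phi v\right).
\]
By (\ref{eq:path}) again, this is the probability of the path $b_0,\dots,b_t$
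for the chain of $\bar\T$ with starting vector $\phi v$.
\end{proof}

\subsection{I.C: Strong and Weak Lumping}

Pang's two criteria are the cases where the classes are as small and as large
as possible. In both, $(V,\calb,\T,\eta)$ is admissible.

\begin{cor}[Strong lumping]\label{cor:strong} \cite[Th.~2.7]{Pan19}
Let $\theta:V\to\bar V$ be a linear surjection such that the distinct elements
of $\barcalb:=\theta(\calb)$ are linearly independent. Suppose
$\theta\T=\bar\T\theta$ and $\eta=\bar\eta\theta$ for some linear $\bar\T$ and
$\bar\eta$. Then the chain of $\T$ lumps strongly via $\theta$ to the chain of
$(\bar V,\barcalb,\bar\T,\bar\eta)$.
\end{cor}

\begin{proof}
Take the classes to be singletons, so that $U=V$ and $\phi=\theta$.
\end{proof}

\begin{cor}[Weak lumping]\label{cor:weak} \cite[Th.~2.16]{Pan19}
Let $\calb=\amalg_i\calb^i$, and suppose $\T$ preserves the span $V'$ of the
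sums $x^i:=[\calb^i]$. Set $\theta(x)=x^i$ for $x\in\calb^i$. Then the chain of
$\T$ lumps via $\theta$ to the chain of $(V',\{x^i\},\T|_{V'},\eta|_{V'})$,
from any initial distribution of the form
$\Pr\{X_0=x\}=\alpha_i\,\eta(x)/\eta(x^i)$ for $x\in\calb^i$.
\end{cor}

\begin{proof}
Take the classes to be the $\calb^i$, so that $U=\bar V=V'$ and $\phi$ is the
identity. The starting vector $\sum_i\alpha_ix^i/\eta(x^i)$ lies in $U$.
\end{proof}

\section{Part II: Lumping Shuffles to Restriction-then-Induction}

\subsection{Notation}

Fix $n\geq1$. A permutation in $\sn$ is a word in one-line notation, viewed as
a deck listed from top to bottom. A \emph{weak-composition}
$D=(d_1,\dots,d_l)$ is a list of non-negative integers with sum $n$. It divides
$\{1,\dots,n\}$ into consecutive intervals of sizes $d_1,\dots,d_l$, its
\emph{blocks}. A permutation is \emph{$D$-sorted} if it is increasing on each
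block.

Let $W_D$ be the set of words of content $D$, that is, with $d_i$ copies of the
letter $i$. The group $\sn$ acts on $W_D$ by permuting positions. The character
of this action is $\xi_D=\Ind_{\mathfrak{S}_D}^{\sn}1$, where
$\mathfrak{S}_D=\mathfrak{S}_{d_1}\times\dots\times\mathfrak{S}_{d_l}$. Write
$\chi^\lambda$ for the irreducible character indexed by a partition $\lambda$
of $n$, and $\langle\,,\rangle$ for the usual inner product of real class
functions.

A \emph{plactic class} is the set of permutations with a given RSK insertion
tableau, and their \emph{RSK shape} is the shape of that tableau. Let
$\kappa_{\lambda E}$ be the number of semistandard tableaux of shape $\lambda$
and content $E$. We use three textbook facts.
\begin{itemize}
\item[(K)] \emph{Knuth's relations} \cite{Knu70}, \cite[Sec.~3.4]{Sag01}. Two
permutations are in the same plactic class if and only if they are connected by
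\emph{Knuth moves} $bac\leftrightarrow bca$ and $acb\leftrightarrow cab$,
applied to three adjacent letters with $a<b<c$.

\item[(R)] \emph{The RSK bijection} \cite[Sec.~7.11]{Sta99}. Two-line arrays
with columns in lexicographic order correspond to pairs of semistandard
tableaux of equal shape. The first tableau is the insertion tableau of the
bottom line, and the second has the content of the top line. Fixing the top
line to be $1^{e_1}2^{e_2}\cdots$, and fixing a standard first tableau, shows
that a plactic class of shape $\lambda$ has exactly $\kappa_{\lambda E}$
members that are $E$-sorted.

\item[(Y)] \emph{Young's rule} \cite[Sec.~2.11]{Sag01}. For all $\lambda$ and
$E$, $\langle\chi^\lambda,\xi_E\rangle=\kappa_{\lambda E}$. When $E$ runs over
partitions this matrix is unitriangular, so the $\xi_E$ span the class
functions.
\end{itemize}

\subsection{II.A: The Chains on Permutations and on Partitions}

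Let $P$ be any probability distribution on the weak-compositions of $n$.

\begin{defn} \cite[Def.~3.10]{Pan19}
A step of the \emph{$P$-shuffle-with-standardisation} on $\sn$ has three
stages.
\begin{enumerate}
\item Sample $D$ from $P$, and cut the deck into consecutive piles of sizes
$d_1,\dots,d_l$.
\item Relabel pile $i$ with the numbers in the $i$th block of $D$, preserving
the relative order of its labels.
\item Sample $w$ uniformly from $W_D$. Place the cards of pile $i$, in order,
in the positions where $w$ has the letter $i$.
\end{enumerate}
Omitting stage 2 gives the \emph{$P$-shuffle-without-standardisation} of
\cite{DFP92}.
\end{defn}

Let $\T_D\sigma\in\R\sn$ be the sum, over all $w\in W_D$, of the decks obtained
from $\sigma$ with the cut $D$ and with standardisation. The
$P$-shuffle-with-standardisation is then the chain of
\begin{equation}\label{eq:upstairs}
V=\R\sn,\qquad\calb=\sn,\qquad
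\T=\sum_D\frac{P(D)}{|W_D|}\T_D,\qquad\eta(\sigma)=1\quad(\sigma\in\sn),
\end{equation}
with $\beta=1$. Zero parts of $D$ have no effect, so the sum is finite once
like terms are collected.

\begin{defn} \cite{Ful04}, \cite[Def.~3.5]{Pan19}
A step of \emph{$P$-restriction-then-induction} from a partition $\lambda$
samples $D$ from $P$, restricts $\chi^\lambda$ to $\mathfrak{S}_D$, and induces
the result to $\sn$. It then moves to $\mu$ with probability proportional to
the dimension of the $\mu$-isotypic component.
\end{defn}

The formula for an induced character gives $\Ind\Res\chi=\xi_D\chi$. So, given
$D$, the step from $\lambda$ to $\mu$ has probability
$\langle\xi_D\chi^\lambda,\chi^\mu\rangle\,\chi^\mu(1)/(|W_D|\,\chi^\lambda(1))$.
Identifying $\lambda$ with $\chi^\lambda$, this is the chain of
\begin{equation}\label{eq:downstairs}
\bar V=\{\text{class functions}\},\quad\barcalb=\{\chi^\lambda\},\quad
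\bar\T\chi=\sum_D\frac{P(D)}{|W_D|}\xi_D\chi,\quad\bar\eta(\chi)=\chi(1).
\end{equation}

\begin{thm}[Lumping via RSK shape]\label{thm:main} \cite[Th.~3.11]{Pan19}
The $P$-shuffle-with-standardisation lumps via RSK shape to
$P$-restriction-then-induction, from every initial distribution that is
constant on plactic classes.
\end{thm}

We will apply Theorem \ref{thm:subquotient} to (\ref{eq:upstairs}) and
(\ref{eq:downstairs}), with the plactic classes as classes and with
$\theta(\sigma)=\chi^\lambda$ for $\sigma$ of shape $\lambda$. Thus $U$
consists of the vectors whose coefficients are constant on plactic classes, and
$\phi$ sends the sum of a class of shape $\lambda$ to $\chi^\lambda$. The next
two sections check the two conditions.

\subsection{II.B: The Subspace, by Knuth Moves}

The first condition is the familiar compatibility of Knuth moves with
concatenation and with restriction to an interval of letters, as in
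\cite{PR95}.

\begin{lem}\label{lem:knuth}
For every $D$, $\T_D(U)\subseteq U$.
\end{lem}

\begin{proof}
For $\tau\in\sn$, let $\tau_i$ be the subword formed by the letters whose
values lie in the $i$th block of $D$. If a shuffle produces $\tau$, then its
word $w$ is determined, and its relabelled piles are $\tau_1,\dots,\tau_l$.
Undoing the relabelling means applying an arbitrary $D$-sorted permutation
$\rho$ to each letter of the concatenation $\tau_1\cdots\tau_l$. Therefore
\[
(\T_Du)(\tau)=\sum_{\rho\ D\text{-sorted}}
u\bigl(\rho\circ(\tau_1\cdots\tau_l)\bigr).
\]
A Knuth move on $\tau$ swaps adjacent letters $a$ and $c$, beside a letter $b$
with $a<b<c$. If $a$ and $c$ are in different blocks, no $\tau_i$ changes. If
they are in the same block, then so is $b$, and each word
$\rho\circ(\tau_1\cdots\tau_l)$ undergoes a Knuth move. For $u\in U$, no term
of the sum changes in either case. So $\T_Du\in U$ by (K).
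\end{proof}

\subsection{II.C: The Quotient, by Sorting}

Define the linear function $f_E:\R\sn\to\R$ by $f_E(\sigma)=1$ if $\sigma$ is
$E$-sorted, and $f_E(\sigma)=0$ otherwise. Let $\calm(D,E)$ be the set of
non-negative integer matrices $M=(m_{ij})$ with row sums $D$ and column sums
$E$. Reading its rows one after another makes each such $M$ a weak-composition
of $n$.

\begin{lem}\label{lem:sort}
For all $D$ and $E$,
\[
f_E\circ\T_D=\sum_{M\in\calm(D,E)}f_M
\qquad\text{and}\qquad
\xi_D\,\xi_E=\sum_{M\in\calm(D,E)}\xi_M.
\]
\end{lem}

\begin{proof}
The number $f_E(\T_D\sigma)$ counts the interleavings whose outcome is
$E$-sorted. Consider those in which pile $i$ sends $m_{ij}$ cards to the $j$th
block of $E$, for a fixed $M\in\calm(D,E)$. Pile $i$ then splits into
consecutive packets of sizes $m_{i1},m_{i2},\dots$, so the packets occupy the
blocks of $M$ in $\sigma$. The only choice left is how to interleave the
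packets arriving in each block of $E$. If all packets are increasing, exactly
one choice sorts every block; otherwise none does. Relabelling does not affect
whether a packet is increasing, so $M$ contributes $f_M(\sigma)$.

For the second identity, a pair of words in $W_D\times W_E$ is a single word in
the letters $(i,j)$, whose content is some $M\in\calm(D,E)$. So
$W_D\times W_E\cong\amalg_MW_M$ as $\sn$-sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For all $u\in U$ and all $E$,
\begin{equation}\label{eq:test}
f_E(u)=\langle\phi u,\xi_E\rangle,
\end{equation}
because, by (R) and (Y), both sides equal $\kappa_{\lambda E}$ when $u$ is the
sum of a class of shape $\lambda$. For $E=(1,\dots,1)$, every permutation is
$E$-sorted and $\xi_E$ is the regular character, so (\ref{eq:test}) reads
$\eta=\bar\eta\phi$. By Lemma \ref{lem:knuth}, (\ref{eq:test}) also applies to
$\T_Du$, and Lemma \ref{lem:sort} gives
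\[
\langle\phi\T_Du,\xi_E\rangle=f_E(\T_Du)=\sum_Mf_M(u)
=\sum_M\langle\phi u,\xi_M\rangle
=\langle\phi u,\xi_D\xi_E\rangle=\langle\xi_D\,\phi u,\xi_E\rangle.
\]
The $\xi_E$ span $\bar V$, so $\phi\T_Du=\xi_D\,\phi u$. Summing over $D$ with
weights $P(D)/|W_D|$ gives $\phi\T=\bar\T\phi$ on $U$, and Lemma
\ref{lem:knuth} gives $\T(U)\subseteq U$. An initial distribution constant on
plactic classes has its starting vector in $U$, so Theorem
\ref{thm:subquotient} applies.
\end{proof}

\begin{example}[Three cards]
Let $P$ be concentrated at $D=(2,1)$, which gives the chain of the
introduction. For the plactic class $\{132,312\}$,
\[
\T_D(132+312)=123+(132+312)+(213+231)+321.
\]
Under $\phi$ this becomes
$\xi_D\chi^{(2,1)}=\chi^{(3)}+2\chi^{(2,1)}+\chi^{(1,1,1)}$, and the three
shapes have probabilities $\frac16,\frac23,\frac16$. From $132$ alone they have
probabilities $\frac13,\frac23,0$, so the hypothesis on the initial
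distribution cannot be dropped.
\end{example}

\begin{rem*}
The sum over matrices is the Mackey formula for Young subgroups, whose
connection with shuffles and descents is in \cite{Sol76,GR85}. Equation
(\ref{eq:test}) is a form of Gessel's quasisymmetric expansion of a Schur
function \cite{Ges84}, and the map $\phi$ is central to the character theory in
\cite{BS05}. Pang points out in \cite[Sec.~II.C]{Pan19} that compositions
cannot serve as a state space between permutations and partitions. Here they
only index the test functions $f_E$, so that obstruction does not arise.
\end{rem*}

\begin{rem*}
No difficulty is hidden in (Y): by a classical argument, it is needed only to
say which irreducible character has which name. Define integer combinations of
characters $\psi^\lambda$ by the unitriangular system
$\xi_\mu=\sum_\lambda\kappa_{\lambda\mu}\psi^\lambda$, with $\mu$ running over
partitions. Lemma \ref{lem:sort} and the RSK bijection give
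$\langle\xi_\mu,\xi_E\rangle=|\calm(\mu,E)|
=\sum_\lambda\kappa_{\lambda\mu}\kappa_{\lambda E}$. Cancelling the matrix
$(\kappa_{\lambda\mu})$ once gives
$\langle\psi^\lambda,\xi_E\rangle=\kappa_{\lambda E}$, and cancelling it again
shows that the $\psi^\lambda$ are orthonormal. As
$\psi^\lambda(1)=\kappa_{\lambda,(1,\dots,1)}>0$, they are the irreducible
characters.
\end{rem*}

\subsection{II.D: A Bijection between Shuffles with and without Standardisation}

\cite{Pan19} proves the next theorem using the internal product of
noncommutative symmetric functions, and asks for a bijection, predicting that
it should reverse order in some sense. The bijection below turns an array
upside down. Recording the successive piles of each card is a standard device
for iterated shuffles \cite{BD92,DFP92}.

\begin{thm}\label{thm:equi} \cite[Th.~3.14]{Pan19}
Started at the identity, the $P$-shuffles with and without standardisation have
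the same distribution at each time $t$.
\end{thm}

\begin{proof}
A \emph{history} consists of cuts $D_1,\dots,D_t$ and words $w_s\in W_{D_s}$.
It has probability $\prod_sP(D_s)/|W_{D_s}|$, and it moves the physical cards
in the same way in both chains. Form the $t\times n$ array whose $(s,k)$ entry
is the number of the pile that held, at step $s$, the card that finishes in
position $k$. Row $s$ is $w_s$ rearranged by the later steps, so the array
determines $w_t,w_{t-1},\dots,w_1$ in turn. Hence, for fixed cuts, histories
are in bijection with arrays having row $s$ in $W_{D_s}$ for all $s$.

Compare the final labels of two cards. A step that puts them in one pile
changes neither their order in the deck nor the order of their labels. So, if
their columns are equal, the card in the earlier position has the smaller
label. Otherwise, the smaller label belongs to the card in the lower-numbered
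pile
\begin{itemize}
\item at the \emph{first} step that separates them, when there is no
standardisation, since until then they are in their initial order;
\item at the \emph{last} step that separates them, when there is
standardisation, by the relabelling at that step.
\end{itemize}
Thus the final permutation lists the lexicographic ranks of the columns, with
ties broken from left to right. The columns are read downwards in the first
case and upwards in the second. Reversing the order of the rows, and of the
cuts, is therefore a probability-preserving bijection on histories that matches
the endpoints of the two chains.
\end{proof}

\begin{example}
Take $n=5$ and two top-to-random shuffles, so $D_1=D_2=(1,4)$. Inserting in
position 4 and then in position 2, without standardisation, gives $32415$ and
the array on the left:
\[
\begin{pmatrix}2&2&2&1&2\\2&1&2&2&2\end{pmatrix}
\longleftrightarrow
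\begin{pmatrix}2&1&2&2&2\\2&2&2&1&2\end{pmatrix}.
\]
The array on the right encodes inserting in position 3 and then in position 4,
which gives $32415$ with standardisation. This is the pair of trajectories
suggested in \cite[Sec.~II.D]{Pan19}.
\end{example}

The identity is alone in its plactic class, which has shape $(n)$. So Theorems
\ref{thm:main} and \ref{thm:equi} combine, as in \cite{Pan19}, to give Fulman's
theorem.

\begin{cor} \cite[Th.~3.1]{Ful04}
After $t$ steps of the $P$-shuffle-without-standardisation from the identity,
the RSK shape is distributed as $P$-restriction-then-induction after $t$ steps
from $(n)$. \qed
\end{cor}

\subsection{II.E: Descent Sets}

The \emph{descent set} of $\sigma$ is $\{k:\sigma(k)>\sigma(k+1)\}$.
\cite[Sec.~II.E]{Pan19} reproves a lumping of Athanasiadis and Diaconis
\cite[Ex.~5.8]{AD10} by constructing a Hopf-morphism from Lyndon words. It also
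follows from Lemma \ref{lem:sort}.

\begin{thm} \cite{AD10}, \cite[Sec.~II.C, Th.~3.15]{Pan19}
The $P$-shuffles, with or without standardisation, lump strongly via descent
set.
\end{thm}

\begin{proof}
Let $\theta$ send a permutation to its descent set, and extend linearly to
formal sums of descent sets. A permutation is $E$-sorted exactly when all its
descents are partial sums of $E$. By inclusion--exclusion, $\ker\theta$ is
therefore the common kernel of the $f_E$. The first identity of Lemma
\ref{lem:sort}, whose proof is unchanged if the relabelling is omitted, shows
that either shuffle operator preserves this kernel. Also $\eta=f_{(1,\dots,1)}$
vanishes on it. So the operator and $\eta$ descend to the quotient, and
Corollary \ref{cor:strong} applies.
\end{proof}

\end{document}
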